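\documentclass[twoside,11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\ \rule{0.5em}{0.5em}\medskip}

\title{Hilbert metrics, Minkowski norms and pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Foertsch and Karlsson that, among
bounded convex domains, exactly the simplices have a Hilbert metric isometric
to a normed space. One application of the triangle inequality shows that such
a domain is a pyramid with apex at any one of its extreme points. We also
give a short proof of their theorem on the endpoints of geodesics.
\end{abstract}

\section{Introduction}

In a letter to Klein \cite{hil}, Hilbert observed that the cross ratio defines
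a distance on every bounded convex domain. For an ellipsoid one obtains
hyperbolic space, and for a simplex a normed space. This note gives an
elementary explanation of why no other domain yields a normed space.

We fix the notation. Let $D\subset\mathbb{R}^n$ be a nonempty bounded open
convex set with closure $K$, and write $|xy|$ for Euclidean distance. The line
through distinct points $x,y\in D$ meets $\partial D$ in two points, which we
label so that $\bar x,x,y,\bar y$ occur in this order. The \emph{Hilbert
metric} of $D$ is given by $h(x,x)=0$ and
$$
h(x,y)\;:=\;\log\frac{|y\bar x|\cdot|x\bar y|}{|x\bar x|\cdot|y\bar y|}.
$$
Normed spaces are real, with no restriction on their dimension, and isometries
are onto.

Nussbaum \cite[pp.~22--23]{nuss} and de la Harpe \cite{dlh} proved the ``if''
part of the following theorem, and Foertsch and Karlsson \cite{fk} the
``only if'' part.

\begin{theorem}\label{theo-main}
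There is an isometry from $(D,h)$ onto a normed space if and only if $K$ is an
$n$-simplex.
\end{theorem}

The argument in \cite{fk} has two stages. First $K$ is shown to be a polytope,
by means of an estimate of Karlsson and Noskov for Gromov products and a
packing argument on the unit sphere. Then, for a polytope other than a simplex,
one finds two chords running from a common boundary point to two vertices.
Cross ratio estimates in a plane section show that their images are both
parallel and not parallel. Lemmens and Roelands \cite{lr} adapted this method
to Thompson's metric. Vernicos \cite[Section~6.1]{ver} outlined another proof
for $n=2$, based on the growth of balls and circles. Walsh \cite{wal2} extended
the theorem to infinite dimensions, using horofunction boundaries and Choquet
theory.

In Section \ref{sec-proof} we keep one idea of \cite{fk}: chords which are
unique geodesics go to straight lines, and straight lines which stay close at
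one end stay close at the other. The difference is that we apply it to the
chords issuing from a \emph{single extreme point}. (Matveev and Troyanov
\cite{mt} used such pencils of chords, in another way, to study isometries of
plane Hilbert geometries.) A homothety shows that these chords stay close at
their common end, and it follows that their other ends all lie in one
hyperplane. Thus no reduction to polytopes is needed, and no plane section has
to be chosen. Beyond elementary convexity, we use only the existence of
supporting hyperplanes and Minkowski's theorem that a compact convex subset of
$\mathbb{R}^n$ is the convex hull of its extreme points.

Section \ref{sec-asympt}, which is not needed for Theorem \ref{theo-main},
derives the other theorem of \cite{fk} from the same formulas. Geodesic rays
and complete geodesics are distance preserving maps from $[0,\infty)$ and
$\mathbb{R}$, respectively, into $(D,h)$.

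\begin{theorem}\label{theo-convergence}
With respect to the Euclidean topology,
\begin{description}
\item[(i)] each geodesic ray has a limit, and this limit lies in $\partial D$;
\item[(ii)] the two ends of a complete geodesic have different limits.
\end{description}
\end{theorem}

\section{The proof of Theorem \ref{theo-main}}\label{sec-proof}

For $x,y\in D$ let $m(x,y)$ be the largest $\lambda\in[0,1]$ such that
\begin{equation}\label{eqn-m}
x=\lambda y+(1-\lambda)p\qquad\mbox{for some }p\in K.
\end{equation}
If $x\neq y$, the largest $\lambda$ occurs for $p=\bar x$, so that
$m(x,y)=|x\bar x|/|y\bar x|\in(0,1)$. Hence
\begin{equation}\label{eqn-h}
e^{-h(x,y)}=m(x,y)\,m(y,x).
\end{equation}
This is the usual splitting of $h$ into two Funk distances. The next two lemmas
are classical (for the second, see \cite[Proposition~2]{dlh}); we include
their proofs.

\begin{lemma}\label{lemma-affine}
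Let $x,y\in D$.
\begin{description}
\item[(a)] If $T$ is an affine map with $T(D)\subset D$, then
$h(Tx,Ty)\le h(x,y)$.
\item[(b)] If $f$ is an affine function with $f\ge0$ on $K$, then
$f(x)\ge m(x,y)f(y)\ge e^{-h(x,y)}f(y)$.
\end{description}
\end{lemma}

\begin{proof}
Applying $T$ to (\ref{eqn-m}) gives $m(Tx,Ty)\ge m(x,y)$, and applying $f$
gives $f(x)\ge m(x,y)f(y)$. Now use (\ref{eqn-h}).
\end{proof}

\begin{lemma}\label{lemma-between}
Let $x,y,z\in D$ satisfy $h(x,z)+h(z,y)=h(x,y)$. Then
\begin{equation}\label{eqn-mult}
m(x,y)=m(x,z)\,m(z,y).
\end{equation}
If moreover $x\neq y$ and $\bar x$ is an extreme point of $K$, then $z$ lies on
the line through $x$ and $y$.
\end{lemma}

\begin{proof}
We may assume $z\neq x,y$. Then $\alpha:=m(x,z)$ and $\beta:=m(z,y)$ lie in
$(0,1)$, and there are $p,q\in K$ with $x=\alpha z+(1-\alpha)p$ and
$z=\beta y+(1-\beta)q$. Substituting,
$$
x=\alpha\beta\,y+(1-\alpha\beta)\,r,\qquad\mbox{where}\quad
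r:=\frac{(1-\alpha)p+\alpha(1-\beta)q}{1-\alpha\beta}\in K.
$$
So $m(x,y)\ge m(x,z)m(z,y)$, and likewise $m(y,x)\ge m(y,z)m(z,x)$. By
(\ref{eqn-h}) and the hypothesis, the product of these two inequalities is an
equality. This proves (\ref{eqn-mult}), and therefore $r=\bar x$. If $\bar x$
is extreme, then $p=q=\bar x$, and $z=\beta y+(1-\beta)\bar x$ is on the line.
\end{proof}

Here is the main step.

\begin{proposition}\label{prop-pyramid}
Let $\varphi$ be an isometry from $(D,h)$ onto a normed space $V$, and let $v$
be an extreme point of $K$. Then there is a hyperplane $H$ with $v\notin H$
such that $K$ is the convex hull of $\{v\}\cup(K\cap H)$.
\end{proposition}

\begin{proof}
Call $w\in\partial D$ \emph{opposite} to $v$ if the points
$$
w_s:=(1-s)v+sw,\qquad 0<s<1,
$$
lie in $D$. Every point of $D$ is on such a chord. By the definition of $h$,
$$
h(w_s,w_t)=\Big|\log\frac{s}{1-s}-\log\frac{t}{1-t}\Big|.
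$$
Let $0<s<\frac12$, and let $z\in D$ be the preimage of
$\frac12\big(\varphi(w_s)+\varphi(w_{1-s})\big)$. Its distances from $w_s$ and
$w_{1-s}$ both equal $\frac12h(w_s,w_{1-s})$. So $z$ lies on the chord by Lemma
\ref{lemma-between}, and $z=w_{1/2}$ by the formula above. That is,
\begin{equation}\label{eqn-reflect}
\varphi(w_{1-s})=2\varphi(w_{1/2})-\varphi(w_s).
\end{equation}

Now let $u$ and $w$ both be opposite to $v$, and put $c:=h(u_{1/2},w_{1/2})$.
The homothety with center $v$ and ratio $2s$ maps $D$ into itself and takes
$u_{1/2},w_{1/2}$ to $u_s,w_s$. Hence $h(u_s,w_s)\le c$ by Lemma
\ref{lemma-affine}(a). Subtracting the identities (\ref{eqn-reflect}) for $u$
and $w$ and taking norms, we get
\begin{equation}\label{eqn-key}
h(u_{1-s},w_{1-s})\;\le\;2h(u_{1/2},w_{1/2})+h(u_s,w_s)\;\le\;3c.
\end{equation}

Fix $w$, and let $H=\{f=0\}$ be a supporting hyperplane of $K$ at $w$, with $f$
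affine and positive on $D$. Then $v\notin H$, since $f(v)=2f(w_{1/2})>0$. By
(\ref{eqn-key}) and Lemma \ref{lemma-affine}(b),
$$
0\;\le\;f(u_{1-s})\;\le\;e^{3c}f(w_{1-s}),
$$
and letting $s\to0$ gives $f(u)=0$. So $H$ contains every point $u$ opposite to
$v$. The convex hull of $\{v\}\cup(K\cap H)$ therefore contains $D$. Being a
compact subset of $K$, it equals $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Suppose that $(D,h)$ is isometric to a normed space. By Proposition
\ref{prop-pyramid}, each extreme point of $K$ lies outside a hyperplane
containing all the others. So the extreme points are affinely independent.
Their convex hull is $K$ by Minkowski's theorem, and $K$ has interior points.
Hence $K$ is an $n$-simplex.

For the converse we follow \cite{nuss,dlh}. If $K$ is an $n$-simplex with
barycentric coordinates $x_0,\dots,x_n$, then (\ref{eqn-m}) gives
$m(x,y)=\min_i x_i/y_i$, so that
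$$
h(x,y)=\max_i\,(\log x_i-\log y_i)-\min_i\,(\log x_i-\log y_i).
$$
Thus the bijection $x\mapsto(\log x_0,\dots,\log x_n)$ from $D$ to
$\mathbb{R}^{n+1}/\mathbb{R}(1,\dots,1)$ is an isometry for the norm
$\|a\|=\max_i a_i-\min_i a_i$.
\end{proof}

\section{The ends of geodesics}\label{sec-asympt}

Walsh \cite{wal1} generalized part (i) of Theorem \ref{theo-convergence} by
treating the two Funk distances separately. The following proof is an
elementary version of that approach. Note first that
$m(x,z)=1/\big(1+g_x(x-z)\big)$, where $g_x$ is the gauge function of $K-x$.
So, for fixed $x\in D$, the function $m(x,\cdot)$ extends to a positive
continuous function on the compact set $K$.

\medskip

\begin{proof}[Proof of Theorem \ref{theo-convergence}]
(i) Let $\gamma$ be a geodesic ray, put $a(t):=m(\gamma(0),\gamma(t))$, and let
$f$ be affine and nonnegative on $K$. For $s\le t$, equation (\ref{eqn-mult})
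and Lemma \ref{lemma-affine}(b) give
$$
a(t)f(\gamma(t))\;=\;a(s)\,m(\gamma(s),\gamma(t))\,f(\gamma(t))
\;\le\;a(s)f(\gamma(s)).
$$
Hence $a(t)f(\gamma(t))$ converges as $t\to\infty$. The choice $f=1$ shows that
$a(t)$ converges, and its limit is positive by the remark above. So
$f(\gamma(t))$ converges. Taking for $f$ the coordinate functions plus a large
constant, we see that $\gamma(t)$ has a limit in $K$. The limit is not in $D$,
because $h(\gamma(0),\cdot)$ is continuous on $D$ and
$h(\gamma(0),\gamma(t))\to\infty$.

(ii) Let $\gamma$ be a complete geodesic, and put $x:=\gamma(0)$ and
$y:=\gamma(1)$. For $t>1$, equation (\ref{eqn-mult}) gives
$$
m(x,\gamma(t))=m(x,y)\,m(y,\gamma(t)),\qquad
m(y,\gamma(-t))=m(y,x)\,m(x,\gamma(-t)).
$$
If both ends had the same limit $\xi$, we could let $t\to\infty$, multiply the
two equations and cancel $m(x,\xi)m(y,\xi)>0$. This would give
$m(x,y)m(y,x)=1$, whereas the product is $e^{-1}$ by (\ref{eqn-h}).
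\end{proof}

\end{document}
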